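\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\bi{\mathbf{i}}
\def\val{\mathfrak{v}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\title[Newton-Okounkov polyhedra for surface groups]{Newton-Okounkov polyhedra for character varieties of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Manon's Newton-Okounkov polyhedra from character varieties of free groups to those of closed surfaces, for every connected reductive group, and we determine the value semigroup exactly. It consists of the lattice points of a polyhedral cone with part of its boundary removed. We also prove that for a closed surface no non-negative valuation gives a normal toric degeneration.
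\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A valuation of full rank replaces a domain $A$ by a semigroup. The closed convex cone spanned by this semigroup is a Newton-Okounkov body, in the sense of Kaveh and Khovanskii \cite{KK} and Lazarsfeld and Musta\c{t}\u{a} \cite{LM}. The construction is most useful when the semigroup can be written down. Its points label a basis of $A$, and its addition describes the leading terms of products.

Let $\mathcal{X}(\pi,G)=\Hom(\pi,G)/\!/G$ be the reduced character variety of a group $\pi$ in a connected complex reductive group $G$. For a free group $\pi$, Manon \cite[Theorem 1.1]{Man} constructed valuations on $\C[\mathcal{X}(\pi,G)]$ with polyhedral Newton-Okounkov bodies. He assembles them from the tensor product cones of Berenstein and Zelevinsky \cite{BZ}, one for each vertex of a trivalent graph. This covers the fundamental groups of surfaces with boundary. Su \cite{Su} has recently used such valuations to degenerate the varieties with fixed boundary eigenvalues to unions of toric varieties.

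Less is known for closed surfaces. For $SL_2$, Bloomquist, Karuo and L\^e \cite{BKL} degenerate the skein algebra to the algebra of a monoid of Dehn-Thurston coordinates. For $SL_3$, Sun and Wang \cite{SW} parametrize the web basis by a monoid. Both results start from a basis of diagrams. For general groups, Huang and Su \cite{HS1}, \cite{HS2} study valuations at infinity in their work on the geometric $P=W$ conjecture, but to our knowledge no value semigroup has been determined. We do this for all $G$.

Let $\Sigma$ be a compact connected oriented surface with $\chi(\Sigma)<0$. We consider trivalent graphs $\Gamma\subset\Sigma$, possibly disconnected, whose complement consists of collars of the boundary circles and open annuli. Let $\cC$ be the set of core curves of the annuli. Each annulus is bounded by two closed walks in $\Gamma$ and each collar by one. We call these walks \emph{sides}. For a reduced word $\bi$ of the longest element $w_0$ of the Weyl group, $\bi^*$ denotes its image under the diagram automorphism $-w_0$.

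\begin{theorem}\label{main}
Let $G$ be connected and reductive, and let $X$ be an irreducible component of $\mathcal{X}(\pi_1\Sigma,G)$. Make the following choices.
\begin{enumerate}
\item A graph $\Gamma\subset\Sigma$ as above, and a starting point on each side.
\item Positive integer edge lengths, such that the two sides of each annulus have the same length.
\item At each vertex, a reduced word for $w_0$ and a counterclockwise numbering of the half-edges. If $\Sigma$ is closed and $w_0\neq-1$, some two vertices must carry words $\bi$ and $\bi^*$.
\end{enumerate}
Then $\C[X]$ has a full rank valuation $\val$ whose value semigroup is exactly the set of lattice points of an explicit convex cone $C_{\bi}(\Gamma)$. The closure of $C_{\bi}(\Gamma)$ is a rational polyhedral cone.

If $G$ is semisimple, then $\val$ is non-negative, and the semigroup is generated by the values of finitely many functions and their images under the powers of a Dehn multitwist along $\cC$.
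\end{theorem}

Such choices always exist. One may take any pants decomposition, place a theta graph in each pair of pants, and give each edge length one. If $\Sigma$ has boundary one may also take $\cC=\emptyset$, which gives Manon's cones.

The cone is described in Definition \ref{cone} for simply connected $G$, and in Subsection \ref{reductive} in general. Its points consist of a dominant weight $\lambda_c$ for each $c\in\cC$ and string parameters at each vertex. The Berenstein-Zelevinsky inequalities facing $\partial\Sigma$ are kept. Those facing an annulus $c$ are imposed only when $\lambda_c$ lies on a wall, and then only as sums of two inequalities from opposite sides. So for a closed surface the closure is the product of Weyl chambers and a vector space, and the finer information lies in the faces.

For a closed surface and nonabelian $G$ this semigroup is not finitely generated. It is natural to ask for a better valuation which, like Manon's, gives a normal toric degeneration. Our second theorem says that there is none.

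\begin{theorem}\label{sharp}
Let $G\neq 1$ be semisimple and let $X$ be as above.
\begin{enumerate}
\item The algebra $\C[X]$ has a non-negative full rank valuation with finitely generated, saturated value semigroup if and only if $\partial\Sigma\neq\emptyset$.
\item Suppose that $\Sigma$ is closed, $G$ has a simple factor of rank one, and $X$ contains the trivial representation. Then no non-negative full rank valuation on $\C[X]$ has a finitely generated value semigroup.
\end{enumerate}
\end{theorem}

\subsection{Methods}

We cut $\Sigma$ along $\cC$ and send the holonomy of each edge of $\Gamma$ to infinity, as in the horospherical contraction used in \cite{Man}. The eigenvalues on the two sides of an annulus must agree, and in the limit this condition becomes a system of binomial equations. Section \ref{gluing} shows that these equations define a normal domain with a toric degeneration. This uses the partition of the Berenstein-Zelevinsky inequalities among the corners of a vertex, which is due to Su \cite{Su}; compare also the partial potentials of Goncharov and Shen \cite{GS}.

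In Section \ref{twisting} we reglue the surface, expand a function in the twist parameters, and take the leading term of its top coefficient. The main point is to decide where this term can have poles. We do so by a calculation in Levi subgroups of semisimple rank one, which bounds the semigroup from above. Spin diagrams and Dehn twists then realize every point allowed by the bound. No basis of $\C[X]$ is needed in advance.

Cutting and regluing in this way is the method of Fenchel-Nielsen coordinates, used in higher rank by Bonahon and Dreyer \cite{BD} and in \cite{HS1}, \cite{HS2}. Our binomials are analogues of the closed leaf equalities of \cite{BD}. The obstruction in Theorem \ref{sharp}(1) is the known fact that the Goldman volume form has logarithmic poles, see \cite{HS1}, \cite{HS2}. We include a short proof based on the $K_2$ description of the symplectic form, an idea from \cite{FG}. Part (2) uses the tree argument of Culler and Shalen \cite{CS}.

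\subsection{Remarks}

Some positivity assumption is needed in Theorem \ref{sharp}, since lowest terms of Taylor series at a smooth point give the semigroup $\Z_{\leq0}^d$ on any affine variety.

We leave one case open. If $\Sigma$ is closed and $G$ has no factor of rank one, we do not know whether a non-negative valuation can have a finitely generated semigroup which is not saturated. Note also that our semigroups for closed surfaces are not well ordered. They label a basis of $\C[X]$ (Section \ref{valuations}), but we do not claim that every choice of one function for each value is a basis.

\section{Background on representation theory}\label{reps}

Until Subsection \ref{reductive}, $G$ is semisimple and simply connected, with rank $r$ and $N$ positive roots. Fix opposite Borel subgroups $B=TU$ and $B_-$, and a representative $\dot w$ of $w_0$. Let $P\supset P_+$ be the weights and the dominant weights. We write $\alpha_i,H_i,\omega_i,s_i$ for the simple roots, simple coroots, fundamental weights and simple reflections. Put $\mu^*=-w_0\mu$ and $\omega_{i^*}=\omega_i^*$. Let $2\rho^\vee$ be the sum of the positive coroots, and put $|\mu|=\mu(2\rho^\vee)$ and $\rho=\sum\omega_i$.

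Let $\Pi_\mu$ be the $T$-equivariant projection of the irreducible module $V(\mu)$ onto its highest weight line. The principal minor $\Delta_\mu$ is defined by $\Pi_\mu y\Pi_\mu=\Delta_\mu(y)\Pi_\mu$. For $J\subset\{1,\ldots,r\}$, let $G_J$ be the standard Levi subgroup, and let $U_J\subset B$ and $U_J^-\subset B_-$ be the corresponding unipotent radicals. Then $U_J^-\times G_J\times U_J$ is identified with the open set where $\Delta_{\omega_i}\neq0$ for all $i\notin J$.

Let $\cP=\C[G^3]^{G\times U^3}$, where $G$ acts on the left and $U^3$ on the right. Right translation by $T^3$ grades $\cP$ by triples $(\nu_1,\nu_2,\nu_3)$ of dominant weights, and the graded pieces are the spaces of invariant trilinear forms. For a reduced word $\bi=(i_1,\ldots,i_N)$ of $w_0$ put
\[
L_{\bi}=\Big\{(\nu_1,\nu_2,\nu_3,t)\in P^3\times\Z^N \;\Big|\; \sum_k t_k\alpha_{i_k}=\nu_1+\nu_2-\nu_3^*\Big\}.
\]
An \emph{$\bi$-trail} in the fundamental module $V(\omega_i^\vee)$ of the Langlands dual Lie algebra is a sequence of weights $\gamma_0,\ldots,\gamma_N$ with $\gamma_{k-1}-\gamma_k=c_kH_{i_k}$ and $c_k\in\Z_{\geq0}$, such that the product of raising operators $e_{i_1}^{c_1}\cdots e_{i_N}^{c_N}$ is nonzero on the weight space of $\gamma_N$. Put $d_k=\frac12\alpha_{i_k}(\gamma_{k-1}+\gamma_k)$. For each $i$ we have three finite sets of integral linear forms on $L_{\bi}$:
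\begin{align*}
\Psi^{12}_i&:\quad \textstyle\sum_k d_kt_k &&\text{for trails from $\omega_i^\vee$ to $w_0s_i\omega_i^\vee$},\\
\Psi^{13}_i&:\quad \textstyle\nu_1(H_i)+\sum_k d_kt_k &&\text{for trails from $s_i\omega_i^\vee$ to $w_0\omega_i^\vee$},\\
\Psi^{23}_i&:\quad \textstyle\nu_2(H_i)-t_k-\sum_{l>k}\alpha_{i_l}(H_i)t_l &&\text{for all $k$ with $i_k=i$}.
\end{align*}
Let $S_{\bi}\subset L_{\bi}$ be the set where these forms are non-negative and the $\nu_j$ are dominant. The next theorem is \cite[Section 5]{Man}, which builds on \cite{Cal}. The inequalities, with the signs used here, are those of \cite[Theorem 2.3]{BZ}.

\begin{theorem}[Berenstein-Zelevinsky, Manon]\label{string}
The algebra $\cP$ has a basis $b_m$, $m\in S_{\bi}$, with $b_m$ homogeneous of weight $(\nu_1,\nu_2,\nu_3)(m)$. The product $b_mb_{m'}$ is a nonzero multiple of $b_{m+m'}$ plus a combination of basis elements with the same weight and lexicographically smaller $t$.
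\end{theorem}

For $\mu\in P$ set $\mu^{(0)}=\mu$, $\mu^{(k)}=s_{i_k}\mu^{(k-1)}$ and $t_{\bi}(\mu)=(\mu^{(k-1)}(H_{i_k}))_k$. The map $t_{\bi}$ is linear and injective. Define elements of $L_{\bi}$ by
\[
\theta^{12}(\mu)=(\mu,\mu^*,0,t_{\bi}(\mu)),\quad \theta^{13}(\mu)=(\mu,0,\mu^*,0),\quad \theta^{23}(\mu)=(0,\mu,\mu^*,0).
\]
We also put $\theta^{kj}(\mu)=\theta^{jk}(\mu^*)$ and $\Psi_i^{kj}=\Psi_{i^*}^{jk}$. The following is the form of Su's partition \cite{Su} that we need.

\begin{lemma}\label{corner}
A form in $\Psi_i^{jk}$ takes the value $\mu(H_i)$ on $\theta^{jk}(\mu)$, and vanishes on $\theta^{j'k'}(\mu)$ if $\{j',k'\}\neq\{j,k\}$. The dominance conditions in the definition of $S_{\bi}$ are redundant, and no $\Psi_i^{jk}$ is empty.
\end{lemma}

\begin{proof}
Only the values on $\theta^{12}(\mu)$ require a calculation. Along a trail we have $d_kt_k=\mu^{(k-1)}(\gamma_{k-1})-\mu^{(k)}(\gamma_k)$. Hence $\sum d_kt_k=\mu(\gamma_0-w_0\gamma_N)$, which is $\mu(H_i)$ for the first family and $-\mu(H_i)$ for the second. For the third family use $\sum_{l>k}t_l\alpha_{i_l}=\mu^{(k)}+\mu^*$ and $\mu^{(k)}(H_{i_k})=-t_k$.

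The point $\theta^{12}(\rho)+\theta^{13}(\rho)+\theta^{23}(\rho)$ satisfies all inequalities strictly, so the cone of $S_{\bi}$ has dimension $N+2r$. The points with $\nu_j(H_i)=0$ label $G$-invariant functions on $G/U'\times(G/U)^2$, where $U'$ is generated by $U$ and the subgroup $SL_2$ of $\alpha_i$. As $G$ acts generically freely, at most $N+2r-2$ of these functions are algebraically independent. Basis elements with linearly independent labels are algebraically independent. So $\nu_j(H_i)\geq0$ does not define a facet, and is redundant. Finally, if $\Psi_i^{jk}$ were empty, then $-\theta^{jk}(\omega_i)$ would lie in $S_{\bi}$.
\end{proof}

For $\mu\in P_+$, the function $\Delta_\mu(\dot wx_k^{-1}x_j)\in\cP$ spans its weight space, so it is a multiple of $b_{\theta^{jk}(\mu)}$. The pairs $(x_j,x_k)$ on which all these functions are nonzero form a trivial principal $G\times U^2$-bundle over $T$. Inverting the functions in $\cP$ therefore gives
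\begin{equation}\label{chart}
\C[T]\otimes\C[G/U].
\end{equation}
Recall that $G/U$ is open in $\Spec\C[G/U]$. At each point of the complement there is an $i$ such that all homogeneous functions of weight $\nu$ with $\nu(H_i)>0$ vanish.

The last fact we need is well known, see \cite{Li}.

\begin{lemma}\label{irred}
For $g\geq2$ and central $\zeta\in G$, the variety $\{\prod_{j=1}^g[a_j,b_j]=\zeta\}\subset G^{2g}$ is irreducible of dimension $(2g-1)\dim G$.
\end{lemma}

\begin{proof}
Each component has at least this dimension. By the formula of Frobenius, the reduction of the variety to $\F_q$ has $(1+\varepsilon)|G(\F_q)|^{2g-1}$ points, where $|\varepsilon|\leq\sum_{\chi\neq1}\chi(1)^{2-2g}$ and $\chi$ runs over irreducible characters. This sum tends to zero as $q\to\infty$ by \cite[Theorem 1.1]{LS}. Now apply the Lang-Weil estimate.
\end{proof}

\section{Background on valuations and Newton-Okounkov bodies}\label{valuations}

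Let $A$ be a finitely generated domain over $\C$. A valuation is a map $\val$ from $A\setminus0$ to a totally ordered lattice with $\val(\C^*)=0$, $\val(ff')=\val(f)+\val(f')$ and $\val(f+f')\preceq\max(\val(f),\val(f'))$. It is \emph{non-negative} if all its values are $\succeq0$. It has \emph{full rank} if its value semigroup $S$ has rank $\dim A$. Its \emph{leaves} are the quotients $\{\val\preceq s\}/\{\val\prec s\}$ for $s\in S$.

A full rank valuation has one-dimensional leaves, and a valuation with one-dimensional leaves has associated graded algebra $\C[S]$, see \cite{KM}. In this case $\val$ takes exactly $n$ values on each $n$-dimensional subspace. Exhausting $A$ by such subspaces produces a basis which $\val$ maps bijectively onto $S$. The next lemma is standard, compare \cite{Cal}, \cite{And}.

\begin{lemma}\label{rankone}
Suppose that $\val$ is non-negative with one-dimensional leaves, and that $S$ is finitely generated. Then $A$ has an algebra filtration $\C=F_0\subset F_1\subset\cdots$ with $\gr_FA\cong\C[S]$, graded by a linear form on $S$. In particular $A$ is normal if $S$ is saturated.
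\end{lemma}

\begin{proof}
Lift nonconstant monomial generators of $\C[S]$ to elements $f_j\in A$. By Dickson's lemma $S$ is well ordered, so every $f\in A$ is a combination of monomials in the $f_j$ of value at most $\val(f)$. Thus finitely many binomials presenting $\C[S]$ lift to relations whose other terms have smaller value. Choose an integral linear form $w$ which preserves these finitely many inequalities and is positive on the $\val(f_j)$. Give $f_j$ degree $w(\val(f_j))$. Then $\C[S]$ maps onto $\gr_FA$, and it does so isomorphically because it is a domain of dimension at most $\dim A$. Normality passes from $\gr_FA$ to $A$.
\end{proof}

\section{Gluing tensor product algebras}\label{gluing}

\subsection{Graph description of the character variety}

Let $V,E,\cH$ be the sets of vertices, edges and half-edges of $\Gamma$. Then $|V|=-2\chi(\Sigma)$ and $|E|=-3\chi(\Sigma)$. The other half of the edge containing $h$ is $\bar h$, and the length of this edge is $\ell_h$.

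Orient the curves of $\cC$ and the boundary circles, and orient each side parallel to its curve. The annulus of $c$ lies to the left of its side $c^+$ and to the right of its side $c^-$. We record a side $\beta$ by the half-edges $h_1,\ldots,h_p$ through which it leaves successive vertices, beginning at its starting point. Its length is $\ell(\beta)$, and its \emph{corners} are the pairs $(\bar h_j,h_{j+1})$, with indices modulo $p$. Each unordered pair of half-edges at a vertex occurs exactly once as a corner. Let $h_c^-$ be the half-edge $h_1$ of $c^-$, and let $h_c^+$ be the half-edge $\bar h_p$ of $c^+$.

Add to $\Gamma$ an arc across each annulus joining the two starting points. A flat connection on $\Sigma$ is then given by holonomies $g_h=g_{\bar h}^{-1}$ and $g_c$ in $G$ with
\begin{equation}\label{flat}
M_{c^-}=g_cM_{c^+}g_c^{-1}\quad(c\in\cC),\qquad\text{where } M_\beta=g_{h_1}\cdots g_{h_p}.
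\end{equation}
If $\Sigma$ is closed, we allow a fixed central factor $\zeta$ in the definition of one $M_{c^-}$. This will account for the components of the character varieties of other groups. Let $\mathcal R$ be the variety defined by \eqref{flat}, and put $A=\C[\mathcal R]^{G^V}$.

Collapsing a maximal tree shows that $\mathcal R$ is the product of $G^{|V|-1}$ with either $G^{1-\chi(\Sigma)}$ or a variety from Lemma \ref{irred}. So $\mathcal R$ is irreducible of dimension $|E|\dim G$. For $\zeta=1$ we have $A=\C[\mathcal X(\pi_1\Sigma,G)]$.

\subsection{The cone}

Put $L=\bigoplus_{v\in V}L_{\bi(v)}$ and $S_L=\prod_vS_{\bi(v)}$. Each half-edge gives a weight map $\nu_h:L\to P$. For a corner $\kappa=(h',h)$ write $\theta_\kappa=\theta^{hh'}$ and $\Psi_{\kappa,i}=\Psi_i^{hh'}$. For a side $\beta$ put
\[
\theta_\beta=\sum_{\kappa\in\beta}\theta_\kappa,\qquad \Psi_{\beta,i}=\bigcup_{\kappa\in\beta}\Psi_{\kappa,i}.
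\]
Let $D=\sum_c(\theta_{c^+}-\theta_{c^-})(P)$ and $\bar L=L/D$, and let $\theta_c:P\to\bar L$ be the map induced by either $\theta_{c^\pm}$. By Lemma \ref{corner}, choosing one form from each $\Psi_{c^+,i}$ splits off $D$, so $\bar L$ is a lattice. The same lemma shows that the forms in
\[
\Psi_\partial=\bigcup_{\beta\text{ bounds a collar}}\ \bigcup_i\Psi_{\beta,i},\qquad
\Psi_{c,i}=\{\psi^++\psi^-\mid\psi^\pm\in\Psi_{c^\pm,i}\}
\]
descend to $\bar L$. For $\lambda\in P^{\cC}$ and $m\in L$ define
\[
\eta_h=\nu_h(m)-\sum_{c:\,h=h_c^-}\lambda_c-\sum_{c:\,h=h_c^+}\lambda_c^*,\qquad
\delta(\lambda,m)=\frac12\sum_{h\in\cH}\ell_h|\eta_h|.
\]
The point $(0,\theta_\beta(\mu))$ satisfies $\eta_{\bar h}=\eta_h^*$ for all $h$, and it has $\delta=\ell(\beta)|\mu|$. Since $\ell(c^+)=\ell(c^-)$, both $\delta$ and the equations $\eta_{\bar h}=\eta_h^*$ descend to $P^{\cC}\times\bar L$.

\begin{definition}\label{cone}
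Let $\Lambda\subset P^{\cC}\times\bar L$ be the lattice defined by $\eta_{\bar h}=\eta_h^*$ for all $h$. The cone $C_{\bi}(\Gamma)\subset\Lambda\otimes\R$ consists of the points $(\lambda,m)$ such that:
\begin{enumerate}
\item every $\lambda_c$ is dominant;
\item $\psi(m)\geq0$ for all $\psi\in\Psi_\partial$;
\item if $\lambda_c(H_i)=0$, then $\psi(m)\geq0$ for all $\psi\in\Psi_{c,i}$.
\end{enumerate}
\end{definition}

The weight map $L\to P^{\cH}$ has finite cokernel, so $\Lambda$ has rank
\[
|V|(N+2r)-r|E|=-\chi(\Sigma)\dim G.
\]
For the same reason $\Lambda$ contains a point with all $\lambda_c$ strictly dominant. Adding large multiples of $\theta_\beta(\rho)$ for the collars makes (2) strict as well. Hence the convex cone $C_{\bi}(\Gamma)$ has interior points, and its closure is defined by (1) and (2).

\subsection{The glued algebra}

Write $x=(x_h)$ for a point of $G^{\cH}$, and put $R=\C[G^{\cH}]^{G^V\times U^{\cH}}=\cP^{\otimes V}$. Choose $\dot w_h\in\{\dot w,\dot w^{-1}\}$ with $\dot w_{\bar h}=\dot w_h^{-1}$. For the corner $\kappa=(\bar h_j,h_{j+1})$ of a side $\beta$ define
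\[
y_j=\dot w_{h_j}x_{\bar h_j}^{-1}x_{h_{j+1}},\qquad q_{\kappa,i}=\Delta_{\omega_i}(y_j)\in R.
\]
On the side carrying $\zeta$ we include this factor in $y_p$. We call the $q_{\kappa,i}$ \emph{corner functions}, and we put $q_{\beta,i}=\prod_{\kappa\in\beta}q_{\kappa,i}$. Let $Q\subset R$ be the subalgebra generated by the corner functions. Let $\bar Q$ and $\bar R$ be the quotients of $Q$ and $R$ by the binomials
\begin{equation}\label{binomials}
q_{c^+,i}-q_{c^-,i}\qquad(c\in\cC,\ 1\leq i\leq r).
\end{equation}
We write $q_{c,i}$ for the common image of $q_{c^\pm,i}$, and $q^\lambda=\prod_{c,i}q_{c,i}^{\lambda_c(H_i)}$. Let $\bar S\subset\bar L$ be the set where all forms in $\Psi_\partial$ and in every $\Psi_{c,i}$ are non-negative.

\begin{proposition}\label{glued}
The corner functions are algebraically independent, and $R$ is a free $Q$-module. The algebra $\bar R$ is a normal domain. It has a basis $b_m$, $m\in\bar S$, with $q_{c,i}b_m=b_{m+\theta_c(\omega_i)}$. There is a total order on $\bar L$, refining the comparison by $\delta(0,m)$, for which the largest label occurring in an element of $\bar R$ defines a valuation $\bar\val$.
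\end{proposition}

\begin{proof}
By Lemma \ref{corner}, each $m\in S_L$ is uniquely a sum $m_0+\sum n_{\kappa,i}\theta_\kappa(\omega_i)$ in which $n_{\kappa,i}\in\Z_{\geq0}$ and every family $\Psi_{\kappa,i}$ has minimum $0$ at $m_0$. In the tensor product basis of $R$, replace $b_m$ by $b_{m_0}\prod q_{\kappa,i}^{n_{\kappa,i}}$. By Theorem \ref{string} this is a triangular change of basis in each weight space. This proves the first assertion.

The monomials in \eqref{binomials} involve pairwise disjoint sets of variables. So two monomials have the same image in $\bar Q$ exactly when their labels differ by an element of $D$, and the distinct images form a basis. Hence $\bar R$ has a basis labelled by the image of $S_L$ in $\bar L$.

This image lies in $\bar S$. Conversely, let $m\in L$ represent a point of $\bar S$, and let $n^\pm$ be the minimum of $\Psi_{c^\pm,i}$ at $m$. Then $n^++n^-\geq0$. Subtracting $n^+(\theta_{c^+}-\theta_{c^-})(\omega_i)$ makes both minima non-negative and does not affect the other families. Doing this for all $(c,i)$ moves $m$ into $S_L$.

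Let $L_>$ be the semigroup of nonzero elements of $L$ with all $\nu_h=0$ and with lexicographically non-negative $t$ at every vertex. The lower terms of $b_mb_{m'}$ have labels in $m+m'-L_>$. We claim that $L_>\cap D=\emptyset$.

For this argument, reorient the sides so that each has its annulus or collar on the right. An element of $D$ has the form $\sum_\kappa\theta_\kappa(\mu_\kappa)$. The weights $\mu_\kappa$ are constant along sides, zero along collars, and related by $\mu\mapsto-\mu^*$ across annuli. If all $\nu_h$ vanish, then consecutive corners at a vertex are also related by this involution. There are three corners, so they carry the same weight $\mu$, and $\mu^*=-\mu$. Since $\Sigma$ is connected, all corners of $\Gamma$ carry this weight. If $\partial\Sigma\neq\emptyset$ or $w_0=-1$, it is zero. Otherwise the two vertices with dual words have $t$-components $t_{\bi}(\mu)$ and $t_{\bi^*}(\mu)=t_{\bi}(\mu^*)=-t_{\bi}(\mu)$. These are both non-negative only if $\mu=0$. This proves the claim.

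The image of $L_>$ is therefore a subsemigroup of $\bar L$ which avoids $0$ and on which $\delta(0,\cdot)$ vanishes. So there is a total order refining $\delta(0,\cdot)$ in which this image is positive. For this order $\bar R$ is a domain, and $\bar\val$ is a non-negative valuation with one-dimensional leaves and semigroup $\bar S$. Lemma \ref{rankone} gives normality.
\end{proof}

The basis and the valuation extend to the localization $\bar R_{\rm loc}$ of $\bar R$ at all the $q_{c,i}$.

\subsection{Divisors}

Let $\mathcal U\subset G^{\cH}$ be the open set where each vertex has a corner $\kappa$ with $q_{\kappa,i}\neq0$ for all $i$. By \eqref{chart}, $\mathcal U$ is a principal $G^V\times U^{\cH}$-bundle over an open subset of $\Spec R$. Let $Z\subset\mathcal U$ be the subscheme defined by \eqref{binomials}. It is a principal bundle over a dense open subset of $\Spec\bar R$. Thus $Z$ is irreducible and normal, of codimension $r|\cC|$.

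Both $Z$ and $\Spec\bar R$ are flat over $\bar Q$. So a prime divisor $\xi$ of either lies over a prime of height at most one, and there are two possibilities.
\begin{enumerate}
\item No $q_{c,i}$ vanishes on $\xi$, and at most one corner function does. We call $\xi$ \emph{ordinary}.
\item Exactly two corner functions vanish on $\xi$, namely $q_{\kappa^+,i}$ and $q_{\kappa^-,i}$ for some corners $\kappa^\pm$ of $c^\pm$. We say that $\xi$ has \emph{type} $(c,i)$.
\end{enumerate}

\begin{lemma}\label{divisors}
\begin{enumerate}
\item The variety $Z$ has a prime divisor of each type $(c,i)$.
\item Let $\lambda\in P_+^{\cC}$, and let $\phi$ be a $G^V\times U^{\cH}$-invariant regular function on $Z\cap\{q^\lambda\neq0\}$. Then $\phi\in\bar R_{\rm loc}$. If $(\lambda,m)\in\Lambda$ for every $b_m$ occurring in $\phi$, then $\phi\in\bar R[1/q^\lambda]$.
\end{enumerate}
\end{lemma}

\begin{proof}
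Let $\mathfrak p\subset\bar R$ be a height one prime which is not in the image of $Z$. It contains at most two corner functions, so \eqref{chart} applies at every vertex. Hence there are $h$ and $j$ such that $\mathfrak p$ contains the images of all homogeneous elements of $R$ with $\nu_h(H_j)>0$. It follows that $\mathfrak p$ has some type $(c,i)$, and that $\kappa^\pm$ are the two corners containing $h$.

We also note that one side along a loop of $\Gamma$ consists of that loop alone, while the other continues to a second vertex and is longer.

(1) By the last remark we can choose corners $\kappa^\pm$ of $c^\pm$ at different vertices. By faithful flatness there is a height one prime of $\bar R$ containing both $q_{\kappa^\pm,i}$. By the first paragraph it lies in the image of $Z$.

(2) The function $\phi$ descends to a rational function on the normal variety $\Spec\bar R$. It is regular at all ordinary divisors, so $\phi\in\bar R_{\rm loc}$. It remains to prove regularity at a prime $\mathfrak p$ as in the first paragraph, with $\lambda_c(H_i)=0$.

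The edge $e$ containing $h$ has $c^+$ on one side and $c^-$ on the other. It is not a loop, because $\ell(c^+)=\ell(c^-)$. The two walks traverse $e$ in the same direction, because the annulus is to the left of one and to the right of the other. Let $h'$ and $h''$ be the initial and final halves of $e$. Then $\nu_{h'}(H_i)$ and $\nu_{h''}(H_{i^*})$ descend to non-negative gradings of $\bar R$. The prime $\mathfrak p$ contains the positive part for one of them, and so equals it. The valuation ring of the lowest degree dominates the discrete valuation ring $\bar R_{\mathfrak p}$, so the two rings coincide. On the terms of $\phi$ the two gradings agree, since $\eta_{h''}=\eta_{h'}^*$ and $\lambda_c(H_i)=0$. We must therefore show that the component $\phi_n$ of bidegree $(n,n)$ vanishes for $n<0$.

This component is regular on $Z\cap\{q^\lambda\neq0\}$. Take a point of $Z$ at which no corner function vanishes. Multiply $x_{h'}$ and $x_{h''}$ on the right by elements of the subgroups $SL_2$ of $\alpha_i$ and $\alpha_{i^*}$. The point stays in $\mathcal U$, and the only corner functions which change are the four $q_{\kappa,i}$ adjacent to $e$. So the point stays in $Z\cap\{q^\lambda\neq0\}$ along the zero set of one form of bidegree $(1,1)$ on $\mathbb P^1\times\mathbb P^1$. On this set $\phi_n$ is a section of $\mathcal O(n,n)$. It vanishes if $n<0$.
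\end{proof}

\section{Valuations from twist parameters}\label{twisting}

\subsection{A generic representation}

Let $\tau$ be a variable and put $a=(2\rho^\vee)(\tau^{-1})\in T(\C[\tau^{\pm1}])$. Congruences are modulo $\tau$ unless we say otherwise. On $V(\mu)$ the operator $\tau^{|\mu|}a$ is polynomial in $\tau$ and congruent to $\Pi_\mu$. Substitute
\[
g_h=x_ha^{\ell_h}\dot w_hx_{\bar h}^{-1}.
\]
This is consistent with $g_{\bar h}=g_h^{-1}$. With $\ell_j=\ell_{h_j}$ we obtain
\[
M_\beta=x_{h_1}(a^{\ell_1}y_1\cdots a^{\ell_p}y_p)x_{h_1}^{-1}.
\]
Hence on $V(\mu)$ we have
\begin{equation}\label{limit}
\tau^{\ell(\beta)|\mu|}M_\beta\equiv\Big(\prod_{j<p}\Delta_\mu(y_j)\Big)\,x_{h_1}\Pi_\mu y_px_{h_1}^{-1}.
\end{equation}
Let $\mathcal Z\subset G^{\cH}\times\mathbb A^1$ be defined by the equations
\[
\tau^{\ell(c^\pm)|\omega_i|}\operatorname{tr}_{V(\omega_i)}(M_{c^+}-M_{c^-})=0 .
\]
By \eqref{limit} they reduce to \eqref{binomials}. Together with $\tau$ they form a regular sequence along $Z$, since $Z$ has the expected codimension.

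Let $\xi$ be the generic point of $Z$ or of a prime divisor of $Z$, and let $O_\xi$ be the $\tau$-adic completion of $\mathcal O_{\mathcal Z,\xi}$. Then $\tau$ is a nonzerodivisor in $O_\xi$ and $O_\xi/\tau=\mathcal O_{Z,\xi}$, so $O_\xi$ is a regular local ring. For the generic point of $Z$ we write $O$, and we put $K=O[\tau^{-1}]$. Each $O_\xi$ embeds in $O$, with $O_\xi\cap\tau O=\tau O_\xi$. The \emph{leading coefficient} of $\tau^{-n}u\in K$, where $u\in O^*$, is the residue of $u$ in $\C(Z)$. The leading coefficient of a nonzero element of $O_\xi[\tau^{-1}]$ is regular at $\xi$.

\begin{lemma}\label{frames}
Let $y_1,\ldots,y_p\in G(O_\xi)$, and suppose that $\Delta_{\omega_i}(y_j)$ is a unit for all $j$ and all $i\notin J$. Then there are $k\in G(O_\xi)$ and $l_j\in G_J(O_\xi)$ with
\[
a^{\ell_1}y_1\cdots a^{\ell_p}y_p=k\,(a^{\ell_1}l_1\cdots a^{\ell_p}l_p)\,k^{-1}
\]
and $\Delta_\mu(l_j)\equiv\Delta_\mu(y_j)$ for all $\mu\in P_+$. The same holds with a standard Levi subgroup in place of $G$.
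\end{lemma}

\begin{proof}
For $u\in U_J^-(O_\xi)$ with $u\equiv1$, the element $y_ju$ factors in $U_J^-G_JU_J$ over $O_\xi$. Let $[y_ju]_-$ be the first factor, and put $\Phi_j(u)=a^{\ell_j}[y_ju]_-a^{-\ell_j}$. Conjugation by $a$ multiplies the root coordinates of $U_J^-$ by positive powers of $\tau$. So $\Phi_j(u)\equiv1$, and $\Phi_j$ is a $\tau$-adic contraction. Hence there are elements $u_j$, indexed modulo $p$, with $u_j=\Phi_j(u_{j+1})$. This means that
\[
a^{\ell_j}y_ju_{j+1}\in u_ja^{\ell_j}l_jU_J(O_\xi)
\]
for some $l_j\in G_J(O_\xi)$, and $\Delta_\mu(l_j)=\Delta_\mu(y_ju_{j+1})\equiv\Delta_\mu(y_j)$.

Put $M'=a^{\ell_1}l_1\cdots a^{\ell_p}l_p$. Since $a^{-1}U_J(O_\xi)a\subset U_J(O_\xi)$, the given product equals $u_1M'u'u_1^{-1}$ with $u'\in U_J(O_\xi)$. The map $u\mapsto u'^{-1}M'^{-1}uM'$ is a contraction of $U_J(O_\xi)$. Its fixed point $u''$ satisfies $M'u'u''=u''M'$, so we may take $k=u_1u''$. The proof for a Levi subgroup is the same.
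\end{proof}

Apply the lemma over $O$ with $J=\emptyset$. It conjugates $M_{c^\pm}$ into $a^{\ell(c^\pm)}T(O)$. The two resulting elements have the same fundamental characters, so they are conjugate under the Weyl group. As $\rho^\vee$ is regular, they are equal and have centralizer $T$. Thus
\begin{equation}\label{diagonal}
M_{c^\pm}=k_{c^\pm}t_ck_{c^\pm}^{-1},\qquad k_{c^\pm}\in G(O),\qquad \tau^{\ell(c^\pm)|\omega_i|}\omega_i(t_c)\equiv q_{c,i}.
\end{equation}
Compare images and kernels in \eqref{limit} for $\mu=\rho$. Modulo $\tau$ we find that $k_{c^-}\in x_{h_c^-}B$ and $k_{c^+}^{-1}\in B_-\dot wx_{h_c^+}^{-1}$. After right multiplication by elements of $T(O)$ we may assume that
\begin{equation}\label{normalize}
k_{c^-}\Pi_\mu\equiv x_{h_c^-}\Pi_\mu,\qquad \Pi_\mu k_{c^+}^{-1}\equiv\Pi_\mu\dot wx_{h_c^+}^{-1}\qquad(\mu\in P_+).
\end{equation}
This determines the frames $k_{c^\pm}$ up to elements of $T(O)$ congruent to $1$. If none of $q_{c,1},\ldots,q_{c,r}$ vanishes on $\xi$, then $k_{c^\pm}$ can be chosen in $G(O_\xi)$.

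Now put $g_c=k_{c^-}z_ck_{c^+}^{-1}$, where $z=(z_c)$ is a generic point of $T^{\cC}$ over $K$. This solves \eqref{flat}, and the solution lies over the generic point of $\mathcal R$. Indeed, $x$ and $\tau$ generate a field of transcendence degree $2|E|\dim G+1-r|\cC|$. That field is also generated by $\tau$, the $g_h$, and one $x_h$ for each edge. So the $g_h$ have transcendence degree at least $|E|\dim G-r|\cC|$, and the $g_c$ contribute $r|\cC|$ more. Evaluation therefore gives an injective homomorphism
\[
A\to K[T^{\cC}],\qquad f\mapsto\sum_{\mu\in P^{\cC}}f_\mu z^\mu .
\]

Fix a total order on $P^{\cC}$ in which the simple roots of each factor are positive. For $f\neq0$ let $\lambda(f)$ be the largest exponent, let $n(f)$ be the order of the pole of $f_{\lambda(f)}$ in $\tau$, and let $\phi(f)$ be its leading coefficient. These do not depend on the choice of frames satisfying \eqref{normalize}.

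\subsection{The leading term}

\begin{proposition}\label{upper}
Let $f\in A$ be nonzero and put $\lambda=\lambda(f)$. Then $\lambda\in P_+^{\cC}$ and $\phi(f)\in\bar R[1/q^\lambda]$. Every $b_m$ occurring in $\phi(f)$ satisfies $(\lambda,m)\in\Lambda$ and $\delta(\lambda,m)=n(f)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a normal form.} Let $\xi\subset Z$ be a divisor of type $(c,i)$. Write $G_i=G_{\{i\}}$ and $\ell=\ell(c^\pm)$. Lemma \ref{frames} with $J=\{i\}$ gives
\[
M_{c^\pm}=k'_\pm M'_\pm k_\pm'^{-1},\qquad k'_\pm\in G(O_\xi),
\]
where $M'_\pm$ is a product of factors $a^{\ell_j}l_j$ with $l_j\in G_i(O_\xi)$. Applying the lemma again, inside $G_i$ and over $O$, conjugates $M'_\pm$ to an element of $a^\ell T(O)$. This element must be $t_c$. In particular $k_{c^\pm}\in k'_\pm G_i(O)$.

The group $G_i$ embeds in $GL_2\times(\C^*)^{r-1}$ through its two-dimensional module of highest weight $\omega_i$ and the characters $\omega_j$, $j\neq i$. Its derived group is $SL_2\times1$. Rotate the product $M'_\pm$ cyclically so that the factor of the corner $\kappa^\pm$ comes last. Let $N_\pm$ be $\tau^{\ell|\omega_i|}$ times the $2\times2$ matrix of the result.

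The matrix of $\tau^{|\omega_i|}a$ is $\operatorname{diag}(1,\tau^2)$, and the upper left entry of each $l_j$ except the last is a unit. So $N_\pm$ has entries in $O_\xi$ and has rank one over the residue field of $O_\xi$. Both matrices have the same characteristic polynomial, of the form
\begin{equation}\label{quadratic}
Y^2-yY+\tau^{2\ell}u,\qquad y\equiv q_{c,i},\quad u\in O_\xi^*.
\end{equation}
A $2\times2$ matrix of rank one is not scalar. So by Nakayama's lemma each $N_\pm$ has a cyclic vector over $O_\xi$, and some $\Xi\in GL_2(O_\xi)$ conjugates $N_+$ to $N_-$.

\emph{Step 2: dominance.} The polynomial \eqref{quadratic} is irreducible over the fraction field of $O_\xi$. Otherwise its roots lie in $O_\xi$, and each is a unit times a power of the prime $\tau$. As $\tau$ does not divide $y$, one root is a unit and the other is divisible by $\tau$. Then $y$ is a unit, although $q_{c,i}$ vanishes on $\xi$.

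Let $\sigma$ be an automorphism of an algebraic closure $\bar K$ which fixes $O_\xi$ and exchanges the roots. It fixes all $g_h$, and all $t_{c'}$ with $c'\neq c$. It fixes $\omega_j(t_c)$ for $j\neq i$, and exchanges $\omega_i(t_c)$ with $(s_i\omega_i)(t_c)$. Thus $\sigma(t_c)=s_i(t_c)$, and $\sigma(k_{c^\pm})\in k_{c^\pm}s_iT(\bar K)$. Applying $\sigma$ to the expansion of $f$ shows that $\{\mu\mid f_\mu\neq0\}$ is stable under $s_i$ acting on the factor $c$. By Lemma \ref{divisors}(1) this holds for every $(c,i)$. Hence the largest exponent $\lambda$ is dominant.

\emph{Step 3: regularity.} We show that $\phi(f)$ is regular on $Z\cap\{q^\lambda\neq0\}$. Since $Z$ is normal, it suffices to consider a prime divisor $\xi$. If $\xi$ is ordinary, we choose all frames over $O_\xi$ and find that $f_\lambda\in O_\xi[\tau^{-1}]$.

Suppose that $\xi$ has type $(c,i)$ and $\lambda_c(H_i)=0$. Then $\lambda_c$ is a character of $G_i$, and $l\,\Pi_{\lambda_c}=\Pi_{\lambda_c}l=\lambda_c(l)\Pi_{\lambda_c}$ for $l\in G_i$. Put $O'=O_\xi[\sqrt{\det\Xi}]\subset\bar K$. We have
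\[
O'[\tau^{-1}]\cap K=O_\xi[\tau^{-1}].
\]
This is clear if the square root is not in $K$. If it is in $K$, then its residue lies in the normal ring $\mathcal O_{Z,\xi}$, and $O'=O_\xi$ by Hensel's lemma.

Composing $\Xi/\sqrt{\det\Xi}\in SL_2(O')$ with the two rotations gives an element $l\in G_i(O'[\tau^{-1}])$ with
\[
lM'_+l^{-1}=M'_-,\qquad \lambda_c(l)\in\tau^{\Z}O_\xi^*.
\]
The element $z^0=k_{c^-}^{-1}k'_-\,l\,k_+'^{-1}k_{c^+}$ centralizes $t_c$, so it lies in $T(\bar K)$. For $z'$ in the center $\ker\alpha_i$ of $G_i$, setting $z_c=z^0z'$ gives $g_c=k'_-lz'k_+'^{-1}$. Choose the frames of the other curves over $O_\xi$. Then, as a function of $z'$ and the other twists, $f$ has coefficients in $O'[\tau^{-1}]$.

The exponents with the same restriction as $\lambda$ are $\lambda+j\alpha_i$, where $j\in\Z$ and $\alpha_i$ is placed in the factor $c$. Those with $j>0$ do not occur in $f$, by maximality. Those with $j<0$ do not occur, by the symmetry in Step 2. Therefore
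\[
\lambda_c(z^0)f_\lambda\in O'[\tau^{-1}].
\]
Now $\lambda_c(z^0)=\lambda_c(l)\varepsilon$, where $\varepsilon\in O^*$ is determined by
\[
k'_-\Pi_{\lambda_c}k_+'^{-1}=\varepsilon\,k_{c^-}\Pi_{\lambda_c}k_{c^+}^{-1}.
\]
Modulo $\tau$, the two operators in this equation are regular and nonzero at $\xi$; for the one on the right this is \eqref{normalize}. So the residue of $\varepsilon$ is a unit at $\xi$. Since $\varepsilon f_\lambda\in O_\xi[\tau^{-1}]$, the function $\phi(f)$ is regular at $\xi$.

\emph{Step 4: invariance.} The left action of $G^V$ on $\mathcal Z$ acts on the $g_h$ by gauge transformations, and is compatible with \eqref{normalize}. So $\phi=\phi(f)$ is $G^V$-invariant. The following two kinds of automorphisms of $\mathcal Z$ fix every $g_h$ and preserve $Z$:
\begin{enumerate}
\item for one $h$ and $u\in B$, send $x_h$ to $x_hu$ and $x_{\bar h}$ to $x_{\bar h}\dot w_h^{-1}a^{-\ell_h}ua^{\ell_h}\dot w_h$;
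\item for $s\in\C^*$, send $\tau$ to $s\tau$, and $x_h$ to $x_h(2\rho^\vee)(s)^{\ell_h}$ for one half of each edge.
\end{enumerate}
Put $s=1$ in the first case. Each of these acts on $Z$ by right multiplication by some $(u_h)\in B^{\cH}$. It fixes the $t_c$, and it multiplies the frames by elements of $T(O)$ whose residues are read off from \eqref{normalize}. Therefore
\[
s^{-n(f)}\phi((x_hu_h))=\prod_c\lambda_c(u_{h_c^-})\lambda_c^*(u_{h_c^+})\cdot\phi(x).
\]
Taking $u\in U$ shows that $\phi$ is $U^{\cH}$-invariant, so $\phi\in\bar R_{\rm loc}$ by Lemma \ref{divisors}(2). For each $b_m$ in $\phi$, the identity now says that $\prod_h\eta_h(u_h)=s^{n(f)}$. Taking $u\in T$ gives $\eta_{\bar h}=\eta_h^*$, and the second kind gives $\delta(\lambda,m)=n(f)$. Lemma \ref{divisors}(2) completes the proof.
\end{proof}

\subsection{Spin diagrams}

\begin{proposition}\label{lower}
Let $\lambda\in P_+^{\cC}$ and $m\in S_L$. Suppose that all $\eta_h$ are dominant and $\eta_{\bar h}=\eta_h^*$. Then some $f\in A$ has $\lambda(f)=\lambda$ and $\phi(f)=b_m$.
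\end{proposition}

\begin{proof}
Choose one half $h$ of each edge, and form
\[
\mathcal E=\bigotimes_{E}\End V(\eta_h)\otimes\bigotimes_{\cC}\End V(\lambda_c).
\]
Let $x\in G^{\cH}$ act on the factors by $Y\mapsto x_hYx_{\bar h}^{-1}$ and $Y\mapsto x_{h_c^-}Yx_{h_c^+}^{-1}$. The vector $e_0=\bigotimes\Pi_{\eta_h}\dot w_h\otimes\bigotimes\Pi_{\lambda_c}\dot w$ is a highest weight vector of weight $(\nu_h(m))_h$. By the Peter-Weyl theorem, the function $b_m\in R$ has the form $\Theta(x\cdot e_0)$ for a linear form $\Theta$ on $\mathcal E$. By averaging we may take $\Theta$ to be $G^V$-invariant. Then
\[
f=\Theta\Big(\bigotimes g_h\otimes\bigotimes g_c\Big)
\]
lies in $A$. All its exponents are weights of $\bigotimes V(\lambda_c)$, so they are at most $\lambda$. The coefficient $f_\lambda$ is obtained by replacing $g_c$ with $k_{c^-}\Pi_{\lambda_c}k_{c^+}^{-1}$. By \eqref{normalize}, $\tau^{\delta(\lambda,m)}f_\lambda\equiv\Theta(x\cdot e_0)=b_m$, and this is nonzero in $\bar R$.
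\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp}}

\subsection{Simply connected groups}

Order $\Lambda\subset P^{\cC}\times\bar L$ lexicographically, and define
\[
\val(f)=\big(\lambda(f),\bar\val(\phi(f))\big).
\]
By Proposition \ref{upper} this lies in $\Lambda$, and $\delta(\val(f))=n(f)$. So comparing values amounts to comparing first $\lambda(f)$, then $n(f)$, and then $\bar\val(\phi(f))$. Each step passes to a leading term, so $\val$ is a valuation. Its leaves are one-dimensional because those of $\bar\val$ are.

Put $S=\Lambda\cap C_{\bi}(\Gamma)$ and $S^+=\Lambda\cap(P_+^{\cC}\times\bar S)$. Consider the automorphism
\[
\mathsf T(\lambda,m)=\Big(\lambda,\ m+\sum_c\theta_c(\lambda_c)\Big)
\]
of $\Lambda$. By Lemma \ref{corner} it fixes the forms in $\Psi_\partial$ and increases those in $\Psi_{c,i}$ by $\lambda_c(H_i)$. Hence
\begin{equation}\label{union}
S=\bigcup_{j\geq0}\mathsf T^{-j}(S^+).
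\end{equation}
Since $\phi(f)\in\bar R[1/q^{\lambda(f)}]$, every value lies in $S$.

For the converse, represent a point of $S^+$ by $(\lambda,m)$ with $m\in S_L$. Its image under $\mathsf T^2$ is represented by
\[
\Big(\lambda,\ m+\sum_c\big(\theta_{c^+}(\lambda_c)+\theta_{c^-}(\lambda_c)\big)\Big).
\]
The last corner of $c^-$ contributes $\lambda_c$ at $h_c^-$, and the last corner of $c^+$ contributes $\lambda_c^*$ at $h_c^+$. So all $\eta_h$ are dominant for this representative. By Proposition \ref{lower}, every point of $\mathsf T^2(S^+)$ is a value.

The multitwist $g_c\mapsto g_cM_{c^+}$ is an automorphism of $A$. It replaces $z_c$ by $z_ct_c$, so by \eqref{diagonal} it fixes $\lambda(f)$ and multiplies $\phi(f)$ by $q^{\lambda(f)}$. Thus it acts on values by $\mathsf T$. Applying powers of its inverse and using \eqref{union}, we conclude that $\val(A\setminus0)=S$.

The rank of $S$ is $-\chi(\Sigma)\dim G=\dim A$. A nonzero dominant $\lambda$ is positive in our order, and $\bar\val$ is non-negative on $\bar R$, so $\val$ is non-negative. Finally, $S^+$ is finitely generated by Gordan's lemma. So \eqref{union} gives the assertion about Dehn twists.

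\subsection{Reductive groups}\label{reductive}

Write $G=(G^{sc}\times G^{c})/F$, with $G^{sc}$ semisimple and simply connected, $G^{c}$ a torus, and $F$ finite and central. Put $\pi=\pi_1\Sigma$, and lift the images of the standard generators to $G^{sc}\times G^c$. If $\Sigma$ is closed, the relator takes a value $\zeta\in F\cap G^{sc}$ which does not depend on the lifts. By Lemma \ref{irred}, each component $X$ therefore has coordinate ring
\[
\big(A\otimes\C[\Hom(\pi,G^c)]\big)^{\Hom(\pi,F)},
\]
where $A$ is one of the algebras treated above for $G^{sc}$. The second factor is a Laurent polynomial ring $\C[\Z^k]$. Taking the leading Laurent monomial first gives a valuation on the tensor product with semigroup $S\times\Z^k$.

The finite group preserves this valuation. It rescales the Laurent monomials. On $\mathcal R$ it multiplies the $g_h$ and $g_c$ by central elements whose products along $c^+$ and $c^-$ agree. Such a map is realized by central translations of the $x_h$ and $z_c$. These preserve $\mathcal Z$ and $Z$, and they rescale each $z^\mu$ and each $b_m$.

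So $\Hom(\pi,F)$ acts on each leaf by a character, which depends multiplicatively on the value. By averaging, the values of invariants are those with trivial character. They are the points of $C_{\bi}(\Gamma)\times\R^k$ in a sublattice of finite index in $\Lambda\times\Z^k$. This is the cone, and this is the lattice, meant in Theorem \ref{main}. If $G$ is semisimple then $k=0$. The multitwist acts on $X$, so $\mathsf T$ preserves the sublattice, and we may intersect \eqref{union} with it. This proves Theorem \ref{main}. \qed

\subsection{The obstruction}

\begin{proposition}\label{ainv}
Let $\Sigma$ be closed and let $G\neq1$ be semisimple. Let $\C=F_0\subset F_1\subset\cdots$ be an algebra filtration of $\C[X]$ whose associated graded algebra is finitely generated. Then the canonical module of $\gr_F\C[X]$ has a nonzero homogeneous element of degree at most $0$.
\end{proposition}

\begin{proof}
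Put $d=\dim X$. Goldman's form $\omega$ is symplectic on a dense open subset of $X$ \cite{Gol}, so $\Omega=\omega^{d/2}$ is a nonzero rational $d$-form. Up to a constant, $\omega$ is the value on the fundamental class of $\Sigma$ of the group cocycle
\[
(g,g')\mapsto\langle g^{-1}dg\wedge dg'\,g'^{-1}\rangle ,
\]
where $\langle\,,\rangle$ is the Killing form.

This formula shows that $\Omega$ pulls back to a regular form on the component of $\Hom(\pi,G)$ over $X$. The map between their normalizations is surjective, so each prime divisor below is dominated by a prime divisor above. A pole of a top form persists under such a pullback. Hence $\Omega$ is regular in codimension one on the normalization of $X$.

Let $\F$ be an algebraic closure of $\C(X)$, and take a representation $\pi\to G(\F)$ over the generic point of $X$. By \cite[\S\S6--7]{St}, $H_2(G^{sc}(\F),\Z)$ is generated by Steinberg symbols. As every element of $\F$ is a square, these come from commuting pairs in a maximal torus. So $H_2(T(\F),\Q)$ maps onto $H_2(G(\F),\Q)$. Evaluating the cocycle on $T(\F)$ shows that $\omega$ is a constant linear combination of forms $d\log u\wedge d\log u'$ with $u,u'\in\F^*$. Thus $\Omega$ has at most a simple pole along every divisorial valuation of $\C(X)$.

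Choose $f_1,\ldots,f_d\in F_n$ whose classes in $F_n/F_{n-1}$ form a system of parameters, and put $A'=\C[f_1,\ldots,f_d]$ with $\deg f_j=n$. The Rees algebra of $\C[X]$ is finite over that of $A'$. So every extension of the valuation $\deg$ to $\C(X)$ is at most $k$ on $F_k$. Write
\[
\Omega=u\,d\log f_1\wedge\cdots\wedge d\log f_d .
\]
The wedge product has a pole of order exactly one along the hyperplane at infinity, and hence along every divisor above it. So every extension of $\deg$ is at most $0$ on $u$.

Define $\Phi(b)=\operatorname{Tr}(bu)/(f_1\cdots f_d)$, with the trace taken from $\C(X)$ to the fraction field of $A'$. The trace of the form $b\Omega$ is $\Phi(b)\,df_1\wedge\cdots\wedge df_d$, and it is regular for $b\in\C[X]$. So $\Phi:\C[X]\to A'$ is a nonzero $A'$-linear map with $\deg\Phi(F_k)\leq k-nd$. Let $j\leq0$ be the least integer with $\deg\Phi(F_k)\leq k-nd+j$ for all $k$. Then $\Phi$ induces a nonzero element of degree $j$ in $\Hom_{A'}(\gr_F\C[X],A'(-nd))$, which is the canonical module.
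\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) If $\partial\Sigma\neq\emptyset$, use Manon's valuations, or Theorem \ref{main} with $\cC=\emptyset$. Suppose that $\Sigma$ is closed and that such a valuation exists, with semigroup $S$. Lemma \ref{rankone} gives a filtration with associated graded algebra $\C[S]$. By the theorem of Danilov and Stanley \cite[Theorem 6.3.5]{BH}, its canonical module is spanned by the interior points of $S$. These have positive degree, contrary to Proposition \ref{ainv}.

(2) If $S$ is finitely generated, the degree in Lemma \ref{rankone} is a discrete valuation which is positive on all nonconstant functions. Compose the generic representation with a surjection $G\to PGL_2$. The result is defined over a finite extension of $\C(X)$. Extending the valuation, we obtain an action of $\pi$ on a Bruhat-Tits tree. For $\gamma\neq1$, the trace of $\gamma$ in the adjoint module of $PGL_2$ is nonconstant on $X$: it equals $3$ at the trivial representation and exceeds $3$ at a Fuchsian one. It therefore has positive degree, so $\gamma$ acts hyperbolically. Thus $\pi$ acts freely on a tree and is a free group, which is false.
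\end{proof}

\section{Examples}

In both examples $\Sigma$ is closed of genus $g$, the set $\cC$ is a pants decomposition, and $\Gamma$ is a union of theta graphs.

\subsection{$SL_2$}

Here $\cP$ is the polynomial ring on its three corner functions. A point of $L$ is an integer at each corner, and the forms are these coordinates. In one pair of pants, start the three sides at the same vertex. Let $m_j$ and $m_j'$ be the coordinates of the $j$-th side at that vertex and at the other one. With a suitable cyclic numbering, the equations $\eta_{\bar h}=\eta_h$ become
\[
m_j-m_j'=\tfrac12(\lambda_j+\lambda_{j+1}-\lambda_{j-1}).
\]
Put $n_c=m'_{c^+}+m'_{c^-}$. Then $\Lambda$ consists of the $(\lambda,n)\in\Z^{\cC}\times\Z^{\cC}$ with $\lambda_1+\lambda_2+\lambda_3$ even in each pair of pants. The semigroup is given by $\lambda_c\geq0$ and
\[
\lambda_c=0\ \Longrightarrow\ n_c\geq\sum_{j=c^\pm}\max\Big(0,\ \frac{\lambda_{j-1}-\lambda_{j+1}}2\Big).
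\]
Up to conventions, this is the Dehn-Thurston monoid of \cite{BKL}.

\subsection{$SL_3$}

For $\bi=(1,2,1)$ the nine facets of the cone of $S_{\bi}$ are divided among the corners as follows.
\[
\begin{array}{c|l|l}
 & i=1 & i=2\\ \hline
\Psi_i^{12} & t_1,\quad t_2-t_3 & t_3\\
\Psi_i^{13} & \nu_1(H_1)-t_1 & \nu_1(H_2)-t_3,\quad \nu_1(H_2)+t_1-t_2\\
\Psi_i^{23} & \nu_2(H_1)-t_3,\quad \nu_2(H_1)-t_1+t_2-2t_3 & \nu_2(H_2)-t_2+t_3
\end{array}
\]
Exchanging the two simple roots gives the table for $(2,1,2)$, and both words must be used. The lattice has rank $16g-16$, as in \cite{SW}, and the Newton-Okounkov body is $\R_{\geq0}^{6g-6}\times\R^{10g-10}$. Each side has two corners, so each wall $\lambda_c(H_i)=0$ carries at most $16$ further inequalities.

\end{document}
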